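# Killing chains: a short proof of well-posedness for Brownian particles with singular forward–backward interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jettkant and Søjmark proved well-posedness of a system of Brownian particles absorbed at boundaries given by their conditional absorption probabilities. Their proof goes through a tiered moving boundary problem, which they also show to be well posed. We give a short proof of both results. It rests on an explicit pathwise formula for the set of absorbed particles, and on a scaling inequality that follows directly from that formula. The proof for the particle system uses no PDE, no Itô formula and no continuity of the decoupling field. The argument also covers correlated noise, and shows that the moving boundaries are locally Lipschitz in space and time.

## 1. The theorem

Fix $T>0$, an $N\times N$ matrix $D$ with nonnegative entries, and an invertible $N\times N$ matrix $\sigma$. The setting of Jettkant and Søjmark [JS] is that of scalar $\sigma$. Let $W$ be an $N$-dimensional Brownian motion. Let $(\mathcal F_t)$ be the augmented filtration generated by $W$ and an independent σ-field $\mathcal F_0$.

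Inequalities between vectors, strict or not, are coordinatewise. We write $\mathbf 1=(1,\dots,1)$, $[N]=\{1,\dots,N\}$ and $I\setminus i=I\setminus\{i\}$. The indicator vector of $[N]\setminus I$ is $\mathbf 1_{I^c}$, and $\inf\emptyset=\infty$.

### The particle system

*Initial data* $(\rho,\xi,\chi)$ consist of a stopping time $\rho\le T$, a vector $\xi\in L^2(\mathcal F_\rho;\mathbb R^N)$, and an $\mathcal F_\rho$-measurable set $\chi\subset[N]$ of living particles. For $t\in[\rho,T]$ put
$$X_t=\xi+\sigma(W_t-W_\rho),\qquad S_t=(t,X_t).$$
A *solution* is a continuous adapted process $Y$ and a progressive process $Z$, with $\mathbb E\sup_t|Y_t|^2+\mathbb E\int_\rho^T|Z_t|^2dt<\infty$, such that
$$Y^i_t=1_{\{\tau_i\le T\}}-\int_t^T Z^i_s\cdot dW_s,\qquad 
\tau_i=\begin{cases}\inf\{t\in[\rho,T]:X^i_t\le (DY_t)_i\},& i\in\chi,\\ \rho,& i\notin\chi.\end{cases}\tag{1}$$
By martingale representation, a solution is the same thing as a continuous martingale $Y$ on $[\rho,T]$ with $Y^i_T=1_{\{\tau_i\le T\}}$ for all $i$. In particular $0\le Y\le\mathbf 1$, and $Y_T$ determines $(Y,Z)$.

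### The moving boundary problem

Consider functions $v^I:[0,T]\times\mathbb R^N\to\mathbb R^N$, indexed by $I\subset[N]$, where $v^I$ depends only on $t$ and $(x_i)_{i\in I}$. For $i\in I$ put
$$F^I_i=\{(t,x):x_i\le (Dv^{I\setminus i}(t,x))_i\},\qquad F^I=\bigcup_{i\in I}F^I_i. \tag{2}$$
Let $\mathcal L=\partial_t+\frac12\operatorname{tr}(\sigma\sigma^{\top}\nabla^2)$. As in [JS, Definition 3.1], the family is a *classical solution* if $v^I_j\equiv1$ for $j\notin I$, and the following hold for $j\in I$.

* **(P1)** $v^I_j$ is bounded and continuous on $\{t<T\}$. On the relatively open set $\{t<T\}\setminus F^I$ it is $C^{1,2}$ and $\mathcal Lv^I_j=0$.
* **(P2)** For $z\in F^I$ we have $v^I_j(z)=v^{I\setminus i}_j(z)$, where $i$ is the least index with $z\in F^I_i$.
* **(P3)** If $(T,x)\notin F^I$, then $v^I_j(T,x)=0$. Moreover $v^I_j(t,x)\to0$ as $t\uparrow T$, uniformly on compact sets of such $x$.

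The sets (2) define a *removal procedure*. Start at time $\rho$ with $I=\chi$. As soon as $S$ is in $F^I$, possibly at once, remove from $I$ the least $i$ with $S\in F^I_i$. Repeat from that time with the new set. Let $A_t$ be the set left after all removals at times $\le t$.

**Theorem.**

**(A)** *For all initial data, (1) has a solution, and any two solutions coincide on $\{\rho<T\}$.*

**(B)** *The moving boundary problem has exactly one classical solution. Its components take values in $[0,1]$ and are nonincreasing in $t$ and in $x$.*

**(C)** *This solution decouples (1): the processes $Y_t=v^{A_t}(S_t)$ and $Z_t=\nabla v^{A_t}(S_t)\,\sigma$ solve (1). Here $\nabla v$ is the Jacobian in $x$.*

The restriction to $\{\rho<T\}$ is not stated in [JS], but it is necessary. On $\{\rho=T\}$ no time elapses, and (1) is a static equation that can have several solutions. For example, if $N=1$, $D=1$, $\rho=T$, $\xi=\frac12$ and $\chi=\{1\}$, then both $Y_T=0$ and $Y_T=1$ solve it.

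### Previous work and what is new

Feinstein and Søjmark [FS] studied a discrete version of (1), which has extremal solutions but need not have a unique one. For scalar $\sigma$, parts (A), (B) and (C) are Theorems 5.2, 3.3 and 4.1 of [JS]. That paper also obtains existence in (A) from Tarski's theorem. I know of no other proof of uniqueness in (A), or of (B) and (C).

The proof in [JS] solves the PDE first. It uses eight lemmas (3.4–3.11) on the boundary data, simultaneous absorptions, terminal values and the shape of the domains. Continuity at a boundary point is obtained by identifying the subsystem that survives there and using the interior smoothness of its solution. An Itô verification argument follows. Uniqueness for (1) is then proved by splitting the particles into two groups, conditioning on one group, and matching absorption times and indices.

I keep three ideas from [JS]:

* the sets (2), together with the removal procedure;
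* induction on the number of living particles;
* the observation that a sudden fall of the Brownian path rules out a late absorption.

The simplification comes from two new ingredients.

1. **A pathwise formula.** We define the absorbed set by allowing removals in every admissible order and at all admissible times, and we define $v^I$ as the expectation of its indicator. Monotonicity, consistency of the boundary data and the martingale property then take a few lines each. Simultaneous absorptions need no separate analysis.
2. **A scaling inequality.** The formula shows that $F^I$ is stable under parabolic contraction towards $(T,0)$. This gives a cone condition at every point of $F^I$ before time $T$, kinks included. That one fact drives both uniqueness in (A) and continuity in (B).

There are two by-products. The particles may be correlated, whereas the uniqueness proof in [JS] uses their independence. Also, the boundaries are locally Lipschitz in time (Section 7). In [JS] they are shown to be Lipschitz in space, and their time regularity is singled out as a difficulty and circumvented.

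The order-independence argument in Lemma 1 is of a kind familiar from chip-firing [BLS]. Obtaining time regularity from scaling and monotonicity is an idea used by Bénilan and Crandall [BC]. Lemma 2(a) adapts the usual probabilistic proof of Zaremba's cone condition.

No result of [JS] is used. Part (A) needs only martingale representation, the strong Markov property, Blumenthal's 0–1 law and the full support of Wiener measure (see [RY]). Parts (B) and (C) also use Itô's formula and the solvability of the heat equation in a cylinder.

## 2. Killing chains

It is convenient to allow negative times. We define $v^I$, and hence the sets (2), on the closed half-space $H=(-\infty,T]\times\mathbb R^N$. Let $B$ be a standard $N$-dimensional Brownian motion, and for $z\in H$ put
$$\Gamma^z_u=z+(u,\sigma B_u),\qquad u\ge0.$$

Suppose that $v^J:H\to[0,1]^N$ has been defined for all $J\subsetneq I$. Then (2) defines $F^J_i\subset H$ for all $i\in J\subset I$. An ***$I$-chain*** of a continuous curve $\gamma$ in $\mathbb R^{1+N}$ is a sequence of distinct indices $i_1,\dots,i_m\in I$ such that $\gamma$ visits
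$$F^{I}_{i_1},\quad F^{I\setminus\{i_1\}}_{i_2},\quad\dots,\quad F^{I\setminus\{i_1,\dots,i_{m-1}\}}_{i_m}$$
at some times $u_1\le\dots\le u_m$, respectively. These need not be first visits. Define $\zeta^I(\gamma)\in\{0,1\}^N$ and $v^I$ by
$$\zeta^I_j(\gamma)=1\iff j\notin I\text{ or }j\text{ occurs in an $I$-chain of }\gamma,
\qquad v^I(z)=\mathbb E\,\zeta^I(\Gamma^z).\tag{3}$$
The recursion starts with $v^\emptyset=\mathbf 1$ and $F^\emptyset=\emptyset$. From now on, $v^I$ and $F^I_i$ refer to this construction. Note that $\zeta^I(\gamma)=\mathbf 1_{I^c}$ if $\gamma$ never meets $F^I$.

**Lemma 1.**

(a) *$v^I$ is well defined, upper semicontinuous, and depends only on $t$ and $(x_i)_{i\in I}$. Each $F^I_i$ is closed.*

(b) *If $J\subset I$, then $\zeta^I\le\zeta^J$, and hence $v^I\le v^J$.*

(c) *If $\gamma$ avoids $F^I$ strictly before time $u$, then deleting that part of $\gamma$ does not change $\zeta^I(\gamma)$. If $\gamma$ starts in $F^I_i$, then $\zeta^I(\gamma)=\zeta^{I\setminus i}(\gamma)$. In particular $v^I=v^{I\setminus i}$ on $F^I_i$.*

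(d) *Let $0<\lambda\le1$, $a\ge0$, $b\in[0,\infty)^N$, and*
$$\phi(t,x)=\big(T-\lambda^2(T-t)-a,\ \lambda x-b\big).$$
*Then $\phi(F^I_i)\subset F^I_i$ and $v^I\circ\phi\ge v^I$.*

Taking $\lambda=1$ in (d) shows that $v^I$ is nonincreasing in $(t,x)$. It also shows that $F^I$ is a *lower set*: if $z\in F^I$ and $z'\le z$, then $z'\in F^I$.

*Proof.* We use induction on $|I|$. The case $I=\emptyset$ is trivial.

(a) For $i\in J\subset I$, the set $F^J_i$ is closed, because $D\ge0$ and $v^{J\setminus i}$ is upper semicontinuous. It constrains only $t$ and the coordinates in $J$, which gives the claim about dependence.

Fix a sequence of indices. Consider the pairs $(z,w)\in H\times C([0,\infty),\mathbb R^N)$ for which it is an $I$-chain of $u\mapsto z+(u,\sigma w_u)$. For $z=(t,x)$ the visiting times lie in $[0,T-t]$. Along a convergent sequence of such pairs they therefore have convergent subsequences, so these pairs form a closed set. There are finitely many sequences of indices, so $\zeta^I$ is upper semicontinuous in $(z,w)$, and in particular Borel. By Fatou's lemma, $v^I$ is upper semicontinuous.

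(b) If $i\in J'\subset I'\subset I$, then $F^{I'}_i\subset F^{J'}_i$, since $v^{I'\setminus i}\le v^{J'\setminus i}$ by induction. Hence deleting the entries outside $J$ from an $I$-chain leaves a $J$-chain.

(c) The first visit in a chain is to $F^I$, which gives the first claim. If $\gamma$ starts in $F^I_i$, then putting $i$ in front of any $(I\setminus i)$-chain, including the empty one, gives an $I$-chain. So $\zeta^I(\gamma)\ge\zeta^{I\setminus i}(\gamma)$. The reverse inequality is (b).

(d) Let $i\in J\subset I$ and $z=(t,x)\in F^J_i$. Since $Dv^{J\setminus i}\ge0$, the induction hypothesis gives
$$\lambda x_i-b_i\le\lambda\,(Dv^{J\setminus i}(z))_i\le (Dv^{J\setminus i}(z))_i\le(Dv^{J\setminus i}(\phi(z)))_i .$$
Thus $\phi(F^J_i)\subset F^J_i$, and every $I$-chain of $\gamma$ is an $I$-chain of $\phi\circ\gamma$. By Brownian scaling, $u\mapsto\phi(\Gamma^z_{u/\lambda^2})$ has the law of $\Gamma^{\phi(z)}$. Taking expectations gives $v^I(z)\le v^I(\phi(z))$. ∎

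Given initial data, write $\zeta^J_{[t]}=\zeta^J(S|_{[t,T]})$. For every stopping time $\alpha\in[\rho,T]$ and every $\mathcal F_\alpha$-measurable set $J$, the strong Markov property gives
$$\mathbb E\big[\zeta^J_{[\alpha]}\mid\mathcal F_\alpha\big]=v^J(S_\alpha).\tag{4}$$
We prove (A) by showing that the solution is given by the formula
$$Y_T=\zeta^\chi_{[\rho]}.\tag{5}$$

## 3. Existence for the particle system

Let $Y$ be the continuous martingale with terminal value (5), and define $\tau_i$ from $Y$ as in (1).

Run the removal procedure. By Lemma 1(c), neither waiting for a removal nor performing it changes $\zeta$. So $\zeta^{A_t}_{[t]}=Y_T$ for all $t\in[\rho,T]$. By construction $S_t\notin F^{A_t}$. Taking $t=T$, and then using (4), we get
$$Y_T=\mathbf 1_{A_T^c},\qquad Y_\alpha=v^{A_\alpha}(S_\alpha)\quad\text{a.s., for each stopping time }\alpha\in[\rho,T].\tag{6}$$

For $i\notin\chi$ we have $Y^i_T=1$, as required. For $i\in\chi$, let $\kappa_i\in[\rho,T]\cup\{\infty\}$ be the stopping time at which $i$ is removed. Then $Y^i_T=1_{\{\kappa_i\le T\}}$, so it suffices to show that $\tau_i=\kappa_i$. We use (6) and Lemma 1(b) twice.

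If $\alpha=\kappa_i\le T$, then $S_\alpha\in F^J_i$ for some $J$ with $A_\alpha\subset J\setminus i$. Hence
$$X^i_\alpha\le(Dv^{J\setminus i}(S_\alpha))_i\le(DY_\alpha)_i,$$
and so $\tau_i\le\kappa_i$.

If $\alpha=\tau_i<\kappa_i$, then $i\in A_\alpha$ and $S_\alpha\notin F^{A_\alpha}_i$. Hence
$$X^i_\alpha>(Dv^{A_\alpha\setminus i}(S_\alpha))_i\ge(DY_\alpha)_i,$$
which contradicts the definition of $\tau_i$.

Thus $\tau_i=\kappa_i$ a.s., and $Y$ is a solution. ∎

## 4. How Brownian motion meets $F^I$

Fix $I\neq\emptyset$ and write $F=F^I$. Let $F^\circ$ be the interior of $F$ in $\mathbb R^{1+N}$, so that $F^\circ\subset\{t<T\}$. Put
$$\theta=\inf\{u\ge0:\Gamma^z_u\in F\},\qquad\theta^\circ=\inf\{u\ge0:\Gamma^z_u\in F^\circ\}.$$
Both take values in $[0,T-t]\cup\{\infty\}$, where $z=(t,x)$.

**Lemma 2.** *Let $z=(t,x)$ with $t<T$.*

(a) *Almost surely, $\theta\ne T-t$ and $\theta=\theta^\circ$.*

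(b) *If $z\in F^\circ$, then with positive probability $\Gamma^z$ stays in $F^\circ$ up to and including a time at which all its space coordinates are negative.*

*Proof.* (a) Let $M=\{y:(T,y)\in F\}$. Since $F$ is a lower set, it contains $(-\infty,T]\times M$. So $\theta=T-t$ forces $x+\sigma B_{T-t}\in M\setminus\operatorname{int}M$. If $y\in M$, then $y-\varepsilon\mathbf 1\in\operatorname{int}M$ for all $\varepsilon>0$. Hence $M\setminus\operatorname{int}M$ meets each line parallel to $\mathbf 1$ at most once, and is Lebesgue-null. This proves $\mathbb P(\theta=T-t)=0$.

Clearly $\theta\le\theta^\circ$. By the strong Markov property at $\theta$, it remains to show that $\theta^\circ=0$ a.s. when $z\in F$ and $t<T$. Put $\lambda_u=\sqrt{1-u/(T-t)}$. By Lemma 1(d), $F$ contains the open set
$$\{(t+u,y):\ 0<u<T-t,\ \ y<\lambda_ux\}.$$
Since $1-\lambda_u=O(u)$, as $u\downarrow0$ we have
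$$\mathbb P(\theta^\circ\le u)\ \ge\ \mathbb P\Big(\sigma B_1<\frac{\lambda_u-1}{\sqrt u}\,x\Big)\ \longrightarrow\ \mathbb P(\sigma B_1<0)>0 .$$
By Blumenthal's law, $\mathbb P(\theta^\circ=0)=1$.

(b) Choose $\varepsilon>0$ with $z'=(t+2\varepsilon,x+\varepsilon\mathbf 1)\in F$. Every point strictly below $z'$ lies in $F^\circ$. Choose $c>0$ with $x+\varepsilon\mathbf 1-c\varepsilon\mathbf 1<0$. With positive probability, $|\sigma B_u+cu\mathbf 1|_\infty<\varepsilon$ for all $u\le\varepsilon$. On this event $\Gamma^z_u<z'$ for all $u\le\varepsilon$, and $x+\sigma B_\varepsilon<0$. ∎

## 5. Uniqueness for the particle system

We prove the following claim by induction on $|I|$.

> For all initial data, every solution satisfies $Y_T=\zeta^I_{[\rho]}$ a.s. on $\Omega_I=\{\rho<T,\ \chi=I\}$.

Since $\Omega_I\in\mathcal F_\rho$, the claim determines $(Y,Z)$ on $\{\rho<T\}$ and completes the proof of (A).

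For $I=\emptyset$, both sides equal $\mathbf 1$. Let $I\ne\emptyset$, $F=F^I$ and $\tau=\min_{i\in I}\tau_i$. All assertions below hold a.s. on $\Omega_I$.

First, $\tau\ne T$. Indeed, if $\tau_i=T>\rho$, then $X^i_T=(DY_T)_i$ by continuity. The right side takes finitely many values, while $X^i_T$ has a density given $\mathcal F_\rho$.

**Step 1: restart at the first absorption.** Fix $i\in I$, and let $G_i=\Omega_I\cap\{\tau=\tau_i<T\}$ and $\alpha=\tau\wedge T$. Put $\chi'=I\setminus i$ on $G_i$, and $\chi'=\{j:\tau_j>\alpha\}$ elsewhere. Every $j\in\chi'$ lies in $\chi$ and has $\tau_j\ge\alpha$. Every $j\notin\chi'$ has $\tau_j\le\alpha$. So $Y|_{[\alpha,T]}$ is a solution with data $(\alpha,X_\alpha,\chi')$.

By the induction hypothesis and (4), on $G_i$ we have $Y_T=\zeta^{I\setminus i}_{[\tau]}$ and $Y_\tau=v^{I\setminus i}(S_\tau)$. The inequality $X^i_\tau\le(DY_\tau)_i$ then says that $S_\tau\in F^I_i$. By Lemma 1(c), we may replace $I\setminus i$ by $I$ in both identities. As $i$ was arbitrary,
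$$Y_T=\zeta^I_{[\tau]}\quad\text{and}\quad Y_\tau=v^I(S_\tau)\qquad\text{on }\{\tau<T\}.\tag{7}$$

**Step 2: if $\rho<\tau<T$, then $S_\tau\notin F^\circ$.** Otherwise $z=(\tau,X_\tau+\varepsilon\mathbf 1)\in F^I_k$ for some $\varepsilon>0$ and $k\in I$. By Lemma 1(c), monotonicity and (7),
$$X^k_\tau+\varepsilon\le(Dv^{I\setminus k}(z))_k=(Dv^I(z))_k\le(Dv^I(S_\tau))_k=(DY_\tau)_k .$$
Since $X$ and $Y$ are continuous and $\tau>\rho$, this gives $\tau_k<\tau$, a contradiction.

**Step 3: $S$ avoids $F$ strictly before $\tau$.** Let $q\in[0,T)$ be rational, and suppose that
$$\Omega_I\cap\{\rho\le q<\tau,\ S_q\in F^\circ\}\in\mathcal F_q$$
has positive probability. Apply the Markov property and Lemma 2(b). With positive probability, this event occurs and $S$ stays in $F^\circ$ on an interval $[q,q']$ with $X_{q'}<0\le DY_{q'}$. Then $q<\tau\le q'<T$, so $S_\tau\in F^\circ$. This contradicts Step 2.

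Since $F^\circ$ is open and $S$ is continuous, it follows that $S$ avoids $F^\circ$ strictly before $\tau$. By Lemma 2(a), applied conditionally on $\mathcal F_\rho$, the entrance times of $S$ into $F^\circ$ and into $F$ agree. This proves Step 3.

**Conclusion.** If $\tau<T$, then (7), Step 3 and Lemma 1(c) give $Y_T=\zeta^I_{[\tau]}=\zeta^I_{[\rho]}$. If $\tau=\infty$, then $S$ never meets $F$, so $Y_T=\mathbf 1_{I^c}=\zeta^I_{[\rho]}$. ∎

## 6. The moving boundary problem

We show that the family (3), restricted to $t\ge0$, has the properties in (B) and (C). The definition gives $0\le v^I\le\mathbf 1$, $v^I_j\equiv1$ for $j\notin I$, and the terminal values in (P3). Lemma 1 gives monotonicity, (P2) and openness of the domains.

Fix $j\in I$, and write $f=v^I_j$ and $F=F^I$. Let $z=(t,x)\in H$. By Lemma 1(c) and the strong Markov property,
$$f(z)=\mathbb E f(\Gamma^z_\beta)\quad\text{for every stopping time }\beta\le\theta\wedge(T-t).\tag{8}$$
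Taking $\beta=\theta\wedge(T-t)$ gives
$$f(z)=\mathbb E\big[f(\Gamma^z_\theta);\ \theta<\infty\big].\tag{9}$$

**Continuity and (P3).** We show by induction on $|I|$ that $f$ is continuous at every $z=(t,x)\in H$ with $t<T$ or $z\notin F$. On each of the finitely many closed sets $F^I_i$ we have $f=v^{I\setminus i}_j$. So the restriction of $f$ to $F\cap\{t<T\}$ is continuous.

Let $z_n=(t_n,x_n)\to z$ in $H$. Drive all the $\Gamma^{z_n}$ by the same $B$, so that $\Gamma^{z_n}\to\Gamma^z$ uniformly. Let $\theta_n$ be their entrance times into $F$. Since $F$ is closed and $F^\circ$ is open,
$$\theta\le\liminf\theta_n\le\limsup\theta_n\le\theta^\circ .$$
Almost surely, either $\theta=\infty$ or $\theta=\theta^\circ<T-t$. This is Lemma 2(a) if $t<T$, and it is trivial if $t=T$ and $z\notin F$.

In the first case, $\theta_n=\infty$ for large $n$, because a finite $\theta_n$ is at most $T-t_n$. In the second case, $\Gamma^{z_n}_{\theta_n}\to\Gamma^z_\theta$, and these points eventually lie in $F\cap\{t<T\}$. Bounded convergence in (9) gives $f(z_n)\to f(z)$.

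Continuity at the points $(T,x)\notin F$ gives the uniform convergence in (P3), by compactness.

**The equation.** Let $Q=[t_1,t_2]\times\overline U\subset\{t<T\}\setminus F$, where $U$ is an open ball. The Dirichlet problem for $\mathcal L$ in such a cylinder is solvable for continuous data [F, Chapter 3]. That is, there is $h\in C(Q)$, of class $C^{1,2}$ with $\mathcal Lh=0$ in the interior, such that $h=f$ on
$$([t_1,t_2]\times\partial U)\cup(\{t_2\}\times\overline U).$$
Let $z$ be an interior point of $Q$, and let $\beta$ be the exit time of $\Gamma^z$ from the interior. By Itô's formula and (8),
$$h(z)=\mathbb Eh(\Gamma^z_\beta)=\mathbb Ef(\Gamma^z_\beta)=f(z).$$
This proves (P1), so $v$ is a classical solution.

**Uniqueness.** Let $\tilde v$ be another classical solution. Then $\tilde v^\emptyset=v^\emptyset$. Suppose that $\tilde v^J=v^J$ for all $J\subsetneq I$, so that both families define the same sets $F^I_i$. For $j\in I$, the difference $g=\tilde v^I_j-v^I_j$ vanishes on $F$ and at time $T$.

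Let $z=(t,x)\notin F$ with $0\le t<T$, and put $\beta=\theta\wedge(T-t)$. By Itô's formula, $g(\Gamma^z_u)$ is a bounded local martingale on $[0,\beta)$. It tends to $0$ as $u\uparrow\beta$. This follows from continuity if $\theta<T-t$, and from (P3), applied to a small closed ball around $x+\sigma B_{T-t}$, if $\theta=\infty$. By Lemma 2(a), one of these cases occurs almost surely. Localisation and bounded convergence give $g(z)=0$. This proves (B).

**Decoupling.** Let $(Y,Z)$ be the solution from Section 3. The process $v^{A_t}(S_t)$ is now known to be right-continuous. Apply (6) at $T$ and at the times $\rho\vee q$, for rational $q\in[0,T]$. It follows that, almost surely, $Y_t=v^{A_t}(S_t)$ for all $t\in[\rho,T]$.

The removal times cut $[\rho,T)$ into finitely many intervals. On each of them, $A_t$ is a fixed set $I$ and $S$ stays in $\{t<T\}\setminus F^I$. There, Itô's formula and (P1) give $dY_t=\nabla v^{I}(S_t)\,\sigma\,dW_t$. Hence $Z_t=\nabla v^{A_t}(S_t)\,\sigma$ for $dt\otimes d\mathbb P$-almost every $(t,\omega)$. This proves (C), and the theorem. ∎

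## 7. A by-product: the boundaries are Lipschitz

For $I\neq\emptyset$ put
$$r(t,x)=\max\{c\in\mathbb R:(t,x+c\mathbf 1)\in F^I\}.$$
Since $F^I$ is closed and $0\le v^J\le\mathbf 1$ for all $J$, the maximum exists and $r$ is locally bounded. We have $F^I=\{r\ge0\}$ and $r(t,x+c\mathbf 1)=r(t,x)-c$. So the moving boundary is the graph, in the direction $\mathbf 1$, of the restriction of $r$ to $\{x\perp\mathbf 1\}$.

**Proposition.** *The function $r$ is locally Lipschitz on $\{t<T\}$.*

*Proof.* Since $F^I$ is a lower set, $r$ is nonincreasing in $t$ and is $1$-Lipschitz in $x$ for the maximum norm. Let $s\le t<T$, and put $y=x+r(s,x)\mathbf 1$ and $\lambda=\sqrt{(T-t)/(T-s)}$. Then $(s,y)\in F^I$, so $(t,\lambda y)\in F^I$ by Lemma 1(d). Since $\lambda y\ge y-(1-\lambda)|y|_\infty\mathbf 1$ and $1-\lambda\le1-\lambda^2$, we get
$$0\le r(s,x)-r(t,x)\le\frac{t-s}{T-s}\,|y|_\infty .\qquad∎$$
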